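\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Proper democratic actions with scalar fields: arbitrary
$\sigma$-models, tensor hierarchies and gauged supergravities}

\vspace{.8cm}
{\bf Abstract}
\end{center}
\begin{quotation}
{\small Symmetry-preserving pseudoactions for scalars and their dual
$(d-2)$-form potentials are known when the target space is symmetric or the
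isometries commute, and they must be supplemented by duality relations. We
remove both limitations. We classify these pseudoactions for any Riemannian
target and any group of isometries, and show that the scalars and their duals
can be given equal weight if and only if the orbits have constant dimension.
We then construct a local, generally covariant proper action, in any dimension
$d\geq 3$, from which the duality relations follow. The scalars may have a
potential and may couple to a tensor hierarchy with Chern--Simons terms,
self-dual fields and a gauging. In the gauged case the relation between the
scalars and the $(d-2)$-forms is obtained without the usual projection by the
embedding tensor. We work out the action for scalars without isometries and for
the bosonic sectors of gauged 4-dimensional supergravity and of
$\mathcal{N}=2B,d=10$ supergravity.}
\end{quotation}

\section*{Introduction}

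Branes of codimension two couple to the $(d-2)$-form potentials dual to the
scalars of a supergravity theory, and domain walls couple to $(d-1)$-form
potentials. These fields are absent from the usual actions. A
\textit{democratic} formulation \cite{BKORV} includes them together with the
original fields. If the duality relations have to be imposed after the
variation, one has a \textit{pseudoaction}. If they follow from the variation,
one has a \textit{proper action}.

Scalars are the hardest fields to treat in this way. There is one $(d-2)$-form
for each generator of the symmetry group G, so there may be more or fewer dual
fields than scalars. Building on Ref.~\cite{BO}, Fern\'andez-Melgarejo, Giorgi,
G\'omez-Fayr\'en, Ort\'{\i}n and Zatti \cite{FGGOZ} found G-invariant
pseudoactions for commuting isometries and for symmetric spaces G/H, including
couplings to $(p+1)$-forms and the type~IIB theory. They left open the case of
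a general target space. This case includes most theories with eight or fewer
supercharges.

Proper actions can be built with the auxiliary scalar of Pasti, Sorokin and
Tonin (PST) \cite{PST}, or with the polynomial version of that method due to
Mkrtchyan and collaborators \cite{Mk,MV,EJM}. Dall'Agata, Lechner and Tonin
\cite{DLT} gave a supersymmetric PST action for the type~IIB theory with its
triplet of 8-forms. Bandos, Nurmagambetov and Sorokin \cite{BNS} gave one for
the doubled formulation \cite{CJLP} of 11-dimensional supergravity, and argued
that its form is common to the ungauged maximal supergravities; in that
formulation the scalars are taken in the Borel gauge. Recently, Joung and
Rosabal \cite{JR} obtained the duality relations of the type~IIB and massive
type~IIA theories as boundary equations of 11-dimensional topological theories
(see also Ref.~\cite{PSV}). They propose an extension to other cosets and a
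covariant reduction to the boundary, but do not carry them out.

In gauged supergravity, the equations of motion of the forms are encoded in a
\textit{duality hierarchy} \cite{BHHHO}. Its general algebraic form, with a
pseudoaction for coset scalars, was given by Bonezzi and Hohm \cite{BH},
following Ref.~\cite{GHP}. The standard actions only yield duality relations
projected with the embedding tensor \cite{dWST,dWNS,BHHHO}. Actions for the
non-Abelian self-duality of the forms of middle degree were found in
Refs.~\cite{Sam,BSS}. We know of no proper action that dualizes the scalars of
a general $\sigma$-model, or that gives the unprojected scalar duality relation
of a general gauged theory.

In this paper we construct one action that does both. The main step is to gauge
all of G with a connection proportional to $da$, where $a$ is the PST scalar.
This requires no assumption on the orbits of G. The device was used on the
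string worldsheet in Refs.~\cite{DST,ACHST}. We take the auxiliary fields from
Ref.~\cite{Mk} and the field strengths from Refs.~\cite{CJLP,GHP,BH}.

In Section~\ref{sec-pseudo} we solve the problem left open in Ref.~\cite{FGGOZ}
at the level of pseudoactions, and in Section~\ref{sec-sigma} we turn the
solution into a proper action. In Section~\ref{sec-general} we add the
potential, the $p$-forms and the gauging, and prove our main result.
Sections~\ref{sec-examples} and~\ref{sec-2B} contain the applications, and
Section~\ref{sec-conclusions} our conclusions.

\section{Pseudoactions for $\sigma$-models with arbitrary isometries}
\label{sec-pseudo}

We work in $d\geq3$ dimensions with mostly plus signature and
$\alpha\wedge\star\alpha'=(\alpha\cdot\alpha')\star1$, so some signs differ
from those of Ref.~\cite{FGGOZ}. The symbol $\simeq$ means equality up to an
exact form. A 1-form $\alpha$ and a $(d-1)$-form $\Gamma$ satisfy
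\begin{equation}\label{hodge}
\star\alpha\wedge\star\Gamma=\Gamma\wedge\star\star\alpha=-\alpha\wedge\Gamma\,.
\end{equation}

Let the scalars $\phi^x$ take values in a connected Riemannian manifold
$(M,g)$, with Lagrangian
\begin{equation}
L_0=R\star1-\tfrac12 g_{xy}\,d\phi^x\wedge\star d\phi^y\,.
\end{equation}
Let a connected Lie group G act effectively on the left on $M$ by isometries.
We denote by $t_A$ a basis of its Lie algebra $\g$ and by $k_A$ the Killing
vectors. The currents $J_A=k_{Ax}\star d\phi^x$ are closed on-shell, and the
dual $(d-2)$-forms are defined by
\begin{equation}\label{dual0}
G_A\equiv dC_A=J_A\,.
\end{equation}

Consider the Lagrangians
\begin{equation}\label{ansatz}
L=R\star1-\tfrac12N_{xy}\,d\phi^x\wedge\star d\phi^y
-\tfrac14\M^{AB}G_A\wedge\star G_B-\tfrac12\theta^A{}_x\,d\phi^x\wedge G_A\,,
\end{equation}
where $N$, $\M$ and $\theta$ depend on the scalars and $N,\M$ are symmetric.
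Such an $L$ is a pseudoaction if, after substituting Eq.~\eqref{dual0}, the
equations of the $C_A$ hold identically and the other equations become those of
$L_0$. We claim that \textit{this happens if and only if}
\begin{equation}\label{LM}
L\simeq L_\M\equiv L_0-\tfrac14\M^{AB}(G_A-J_A)\wedge\star(G_B-J_B)\,.
\end{equation}

The condition is sufficient because the last term is quadratic in the
constraint. For the converse, Eq.~\eqref{hodge} shows that $L_\M$ has the form
\eqref{ansatz} with
\begin{equation}\label{Ntheta}
N_{xy}=g_{xy}-\tfrac12\Pi_{xy}\,,\qquad
\theta^A{}_x=\M^{AB}k_{Bx}\,,\qquad
\Pi_{xy}\equiv\M^{AB}k_{Ax}k_{By}\,.
\end{equation}
Hence
$L-L_\M=-\frac12n_{xy}d\phi^x\wedge\star d\phi^y-\frac12\eta^A\wedge G_A$ for
some tensor $n$ and 1-forms $\eta^A$ on $M$. The Einstein equations are
unchanged only if $n=0$. The equations of the $C_A$ then require $d\eta^A=0$,
which makes the difference exact.

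The pseudoaction $L_\M$ is G-invariant when $\M$ is equivariant. By
Eq.~\eqref{Ntheta}, it shares the kinetic energy along the orbits equally
between the scalars and their duals when $\Pi$ is the orthogonal projector onto
the span of the $k_A$. We then call $\M$ \textit{balanced}. We claim that
\textit{a smooth, equivariant, balanced $\M$ exists if and only if the orbits
of G have constant dimension.}

The condition is necessary because the trace of $\Pi$ is continuous and equals
the dimension of the orbit. To see that it is sufficient, define
\begin{equation}
K_{AB}=k_A{}^xk_{Bx}\,,\qquad
h_{AB}=K_{AB}+\nabla^xk_A{}^y\,\nabla_xk_{By}\,.
\end{equation}
Both matrices are equivariant. The second is positive definite, because a
Killing vector that vanishes at a point together with its derivative is zero.
Regard $k$ as a linear map from $(\g,h)$ to $T_\phi M$, so that
$k^\dagger k=h^{-1}K$. Let $(k^\dagger k)^+$ be the inverse of this operator on
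its image, extended by zero on its kernel. It is smooth when the rank is
constant. Then
\begin{equation}\label{Mbal}
\M=(k^\dagger k)^+h^{-1}
\end{equation}
is equivariant, and $\Pi=k(k^\dagger k)^+k^\dagger$ is the required projector.

Equation~\eqref{Mbal} applies, in particular, to every homogeneous space,
whether or not $\g$ has an invariant metric. For a symmetric space,
$\g=\mathfrak h\oplus\mathfrak t$ at each point, with $k=0$ on $\mathfrak h$
and $\nabla k=0$ on $\mathfrak t$. These subspaces are $h$-orthogonal, so $\M$
is the inverse of $K$ on $\mathfrak t$. This is the matrix of
Refs.~\cite{BO,FGGOZ}.

In what follows we only need $\M$ to be \textit{admissible}: smooth, symmetric,
equivariant, of constant rank, and such that $2$ is never an eigenvalue of
$K\M$. The matrix \eqref{Mbal} is admissible, since the eigenvalues of $K\M$
are $0$ and $1$. The choices $\M=0$ and $\M=h^{-1}$ are admissible for any
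orbit structure; for the latter the eigenvalues lie in $[0,1]$.

\section{A proper action for the $\sigma$-model}
\label{sec-sigma}

We introduce a scalar $a$ whose gradient $v\equiv da$ satisfies $v^2\neq0$,
scalars $\lambda^A$ and $(d-2)$-forms $\sigma_A$. We define
\begin{equation}
\D\phi^x=d\phi^x+v\lambda^Ak_A{}^x\,,\qquad
J_A=k_{Ax}\star\D\phi^x\,,\qquad
\Delta_A=G_A+v\wedge\sigma_A-J_A\,.
\end{equation}
For any admissible $\M$, consider
\begin{equation}\label{Lsigma}
L=R\star1-\tfrac12g_{xy}\D\phi^x\wedge\star\D\phi^y+\lambda^Av\wedge G_A
-\tfrac14\M^{AB}\Delta_A\wedge\star\Delta_B\,.
\end{equation}
It reduces to $L_\M$ when $\lambda=\sigma=0$. To analyze it we use the
following fact, valid for any form $\omega$:
\begin{equation}\label{lemma}
v\wedge\omega=0\quad\text{and}\quad v\wedge\star\omega=0
\quad\Longrightarrow\quad\omega=0\,.
\end{equation}
Indeed, the second condition says that $\imath_v\omega=0$, and
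$v^2\omega=\imath_v(v\wedge\omega)+v\wedge\imath_v\omega$.

Under a variation of $\lambda$ we have
$\delta J_B=K_{BA}\delta\lambda^A\star v$. Using Eq.~\eqref{hodge}, the
equations of $\lambda^A$ and $\sigma_A$ are
\begin{equation}\label{auxeq}
\left(\delta_A{}^C-\tfrac12K_{AB}\M^{BC}\right)v\wedge\Delta_C=0\,,\qquad
v\wedge\star\M^{AB}\Delta_B=0\,.
\end{equation}
The first gives $v\wedge\Delta_A=0$. The second and Eq.~\eqref{lemma} then give
$\M^{AB}\Delta_B=0$. Thus $\Delta=v\wedge\imath_v\Delta/v^2$, with
$\imath_v\Delta$ in the kernel of $\M$. Since $\M$ has constant rank, the
shifts of $\sigma$ by elements of this kernel are a gauge symmetry of $L$. We
use it to set
\begin{equation}\label{Delta0}
\Delta_A=0\,.
\end{equation}
The last term of $L$ then drops out of all the other equations.

The equation of $C_A$ is $d\lambda^A\wedge v=0$, so locally
$\lambda=\lambda(a)$. Choose $\gamma(a)\in\mathrm G$ with
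$\gamma^{-1}d\gamma=v\lambda^At_A$ and act with it on $\phi$, on $C_A$ and on
$G_A+v\wedge\sigma_A$. This sets $\lambda=0$, and the Einstein and scalar
equations become those of $L_0$. They imply $dJ_A=0$, so
$v\wedge\sigma_A=J_A-dC_A$ is closed. By the Poincar\'e lemma on the level sets
of $a$, it equals $d(v\wedge\chi_A)$ for some $\chi_A$, and a shift of $C_A$
removes it. We are left with the original equations and with all the $\dim$G
relations \eqref{dual0}. On such a solution $L=L_0$.

It remains to show that the transformations used are symmetries and that the
equation of $a$ adds nothing. We do this next, in greater generality.

\section{Scalars coupled to a gauged tensor hierarchy}
\label{sec-general}

\subsection{The algebra}

The form fields are described by a finite-dimensional graded Lie superalgebra
\begin{equation}
\G=\G_0\oplus\G_1\oplus\dots\oplus\G_{d-1}\,,\qquad \G_0=\g\,,\qquad
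\n\equiv\G_1\oplus\dots\oplus\G_{d-3}\,.
\end{equation}
An element $x\in\G_k$ has \textit{level} $|x|=k$ and parity $(-1)^k$. For
$k\geq1$, $\G_k$ labels the $k$-form potentials. We make two algebraic
assumptions.

\begin{itemize}
\item[(H1)] There is a graded-symmetric bilinear form with
$\la[x,y],z\ra=\la x,[y,z]\ra$. It pairs $\G_k$ with $\G_{d-2-k}$
non-degenerately for $0\leq k\leq d-2$, and vanishes otherwise. Thus
$\G_{d-2}=\g^*$, with a basis $t^A$ such that $\la t_A,t^B\ra=\delta_A^B$.

\item[(H2)] There is a constant linear form $\Theta$ on $\G_{d-1}$, extended by
zero to the other levels: the \textit{embedding tensor}. The map
$\partial:\G_k\to\G_{k-1}$ defined for $k\geq1$ by
\begin{equation}\label{partial}
\la\partial x,y\ra=\Theta([x,y])
\end{equation}
satisfies the \textit{quadratic constraint} $\la\partial x,\partial y\ra=0$.
\end{itemize}

Ungauged theories have $\Theta=0$. Let $\g_\Theta\subset\g$ be the stabilizer
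of $\Theta$. By Eq.~\eqref{partial}, it is the annihilator of
$\partial\G_{d-1}$. We set $\partial=0$ on $\g$, so that Eq.~\eqref{partial}
also holds for $x\in\g_\Theta$.

Take $x,y\in\g_\Theta\oplus\G_{\geq1}$. The graded antisymmetry of the bracket
gives $\la\partial x,y\ra=-(-1)^{|x|}\la x,\partial y\ra$. The quadratic
constraint then gives $\partial\G_1\subset\g_\Theta$ and $\partial^2=0$. The
Jacobi identity gives, for all $z\in\G$,
\begin{equation}
\begin{aligned}
\la\partial[x,y],z\ra&=\Theta([x,[y,z]])-(-1)^{|x||y|}\Theta([y,[x,z]])\\
&=\la[\partial x,y]+(-1)^{|x|}[x,\partial y],z\ra\,.
\end{aligned}
\end{equation}
Hence $\partial$ obeys the Leibniz rule when $|x|+|y|\leq d-1$. When
$|x|+|y|=d$ we have $[x,y]=0$, and the rule just proved shows that
$[\partial x,y]+(-1)^{|x|}[x,\partial y]$ lies in $\ker\partial$. Therefore
\begin{equation}
\mathfrak D=\g_\Theta\oplus\G_1\oplus\dots\oplus\G_{d-2}\oplus
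\left(\G_{d-1}/\ker\partial\right)
\end{equation}
is a differential graded Lie algebra. The $(d-1)$-forms in $\ker\partial$ will
not occur in the action, so the quotient loses none of its fields.

We extend these operations to $\G$-valued forms by
\begin{equation}
\begin{gathered}
[\alpha x,\alpha'y]=(-1)^{|x||\alpha'|}\alpha\wedge\alpha'\,[x,y]\,,\qquad
\la\alpha x,\alpha'y\ra=(-1)^{|x||\alpha'|}\alpha\wedge\alpha'\,\la x,y\ra\,,\\
\partial(\alpha x)=(-1)^{|\alpha|}\alpha\,\partial x\,,\qquad Q\equiv d+\partial\,.
\end{gathered}
\end{equation}
A $(k+m)$-form of level $k$ is said to have \textit{degree} $m$. We write
$X_{(k)}$ for the part of $X$ of level $k$, and $X_\n$ for its part in $\n$.
For $X,Y$ of degrees $m,n$,
\begin{equation}\label{rules}
\la X,Y\ra=(-1)^{mn}\la Y,X\ra\,,\qquad
d\la X,Y\ra=\la QX,Y\ra+(-1)^m\la X,QY\ra\,,
\end{equation}
where the second identity requires $X,Y$ to be $\mathfrak D$-valued. All signs
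are now those of ordinary Lie-algebra-valued forms, with the degree in place of
the rank. The pairing of two elements of degree 1 is an antisymmetric $d$-form.

\subsection{The theory and its duality relations}

The potentials make up an element $\A=A_1+\dots+A_{d-1}$ of degree 0. Their
field strengths \cite{CJLP,GHP,BH} are the components of the finite sum
\begin{equation}\label{Fdef}
\F=e^{-\A}Qe^{\A}=\sum_{n\geq0}\frac{(-\ad\A)^n}{(n+1)!}\,Q\A\,.
\end{equation}
The gauge connection is $\F_{(0)}=\partial A_1$, and we write
$\F_{(d-2)}=G_At^A$. Define $\nabla=Q+\ad\F=e^{-\ad\A}\,Q\,e^{\ad\A}$. The
usual Maurer--Cartan identities hold in $\mathfrak D$:
\begin{equation}\label{MC}
Q\F+\tfrac12[\F,\F]=0\,,\qquad\nabla^2=0\,,\qquad
\delta\F=\nabla\epsilon\,,\quad\epsilon\equiv e^{-\A}\delta e^{\A}\,.
\end{equation}
Here $\epsilon$ is an arbitrary element of degree 0 and positive levels. The
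second identity in Eq.~\eqref{rules} also holds with $\nabla$ in place of $Q$.

Our last assumption concerns the couplings.

\begin{itemize}
\item[(H3)] The algebra $\g$ acts on $M$ by vector fields $k_A$, with
$[k_A,k_B]=-f_{AB}{}^Ck_C$. The action of $\g_\Theta$ integrates to a connected
group $\mathrm G_\Theta$, acting also on $\G$, which preserves the metric $g$
and a potential $V(\phi)$. On $\n$-valued elements of degree 1 there is an
operator $\cS$, equal to the Hodge star times an invertible,
$\mathrm G_\Theta$-equivariant, scalar-dependent matrix, such that
\begin{equation}
\cS^2=1\,,\qquad\la X,\cS Y\ra=\la Y,\cS X\ra\,.
\end{equation}
\end{itemize}

The form $\la X,\cS X\ra$ contains the kinetic terms of the $p$-forms and of
their duals. The vectors $k_A$ outside $\g_\Theta$ need not be Killing vectors.
From now on, an admissible $\M$ need only be $\mathrm G_\Theta$-equivariant.

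For any $\cH$ of degree 1 we define
\begin{equation}\label{Lkin}
\begin{gathered}
L_{\rm kin}(\cH)=(R-V)\star1-\tfrac12g_{xy}\D\phi^x\wedge\star\D\phi^y
-\tfrac14\la\cH_\n,\cS\cH_\n\ra\,,\\
\D\phi^x=d\phi^x+\cH_{(0)}^Ak_A{}^x\,,\qquad
J=J_At^A\,,\quad J_A=k_{Ax}\star\D\phi^x\,.
\end{gathered}
\end{equation}
Let $\mathbf E_b$ and $\mathbf E_x$ be its Euler--Lagrange expressions for the
Vielbein $e^b$ and the scalars, at fixed $\cH$. The theory is defined by the
following equations, evaluated at $\cH=\F$:
\begin{equation}\label{hier}
\mathbf E_b=0\,,\qquad\mathbf E_x=0\,,\qquad\F_\n=\cS\F_\n\,,\qquad G_A=J_A\,.
\end{equation}
The Bianchi identities then give the second-order equations of the forms.

We will need a Noether identity. Under the local $\g$ transformations
\begin{equation}\label{local}
\delta\phi^x=-\xi^Ak_A{}^x\,,\qquad\delta\cH=d\xi+[\cH,\xi]\,,
\end{equation}
one has $\delta\D\phi^x=-\xi^A\partial_yk_A{}^x\D\phi^y$. Thus
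$\delta L_{\rm kin}=\xi^AW_A$ for certain $d$-forms $W_A$, which measure the
breaking of $\g$ and vanish along $\g_\Theta$. If only the potential breaks the
symmetry, $W_A=k_A{}^x\partial_xV\star1$. On the other hand,
\begin{equation}\label{dLkin}
\delta L_{\rm kin}\simeq\delta e^b\wedge\mathbf E_b+\delta\phi^x\mathbf E_x
-\la\delta\cH_{(0)},J\ra-\tfrac12\la\delta\cH_\n,\cS\cH_\n\ra\,.
\end{equation}
Inserting Eq.~\eqref{local} and comparing the two expressions gives
\begin{equation}\label{Noether}
\la t_A,\,dJ+[\cH_{(0)},J]+\tfrac12[\cH_\n,\cS\cH_\n]\ra
=k_A{}^x\mathbf E_x+W_A\,.
\end{equation}
Together with the Bianchi identity of $G_A$, Eqs.~\eqref{hier} therefore imply
the duality relation of the $(d-1)$-forms,
\begin{equation}\label{top}
\la t_A,\partial\F_{(d-1)}\ra=-W_A\,.
\end{equation}

\subsection{The action}

Besides $a$, we introduce one auxiliary $k$-form $\rho_{(k)}$ with values in
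$\G_k$ for each $0\leq k\leq d-2$. The first and the last are
$\lambda^At_A$ and $\sigma_At^A$. We set
\begin{equation}
\beta=v\wedge\rho\,,\qquad\cH=\F+\beta\,,\qquad\Delta=\cH_{(d-2)}-J\,.
\end{equation}
For elements of degree 1 we define
\begin{equation}\label{Lambda}
\Lambda(X,Y)=\la X_{(0)},Y\ra+\tfrac12\la X_\n,Y\ra\,,\qquad\text{so that}\quad
\Lambda(X,Y)-\Lambda(Y,X)=\la X,Y\ra\,.
\end{equation}
Let $\F_s$ be the field strength \eqref{Fdef} of $s\A$. The topological term is
given by a homotopy formula of the usual Wess--Zumino type,
\begin{equation}\label{Ltop}
L_{\rm top}=\int_0^1ds\,\Lambda(\dot\F_s,\F_s)\,,\qquad\dot\F_s\equiv d\F_s/ds\,.
\end{equation}
The complete Lagrangian is
\begin{equation}\label{L}
\boxed{\;L=L_{\rm kin}(\cH)+\Lambda(\beta,\F)+L_{\rm top}
-\tfrac14\M^{AB}\Delta_A\wedge\star\Delta_B\;}
\end{equation}
It is local, generally covariant, and polynomial in all the fields except the
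Vielbein and $\phi^x$. For $\G=\g\oplus\g^*$ and $V=0$ it is
Eq.~\eqref{Lsigma}. If the couplings depend equivariantly on $\Theta$, it is
invariant under rigid G transformations that also rotate $\Theta$.

\begin{theorem}
Assume (H1)--(H3), let $\M$ be admissible and let $v^2\neq0$. Then:
\begin{enumerate}
\item At $\rho=0$, $L$ is a pseudoaction for Eqs.~\eqref{hier}.
\item Every solution of Eqs.~\eqref{hier}, with $\rho=0$ and any $a$, solves
the Euler--Lagrange equations of $L$.
\item Near any point, every solution of the Euler--Lagrange equations of $L$ is
mapped by symmetries of $L$ to one with $\beta=0$ that satisfies
Eqs.~\eqref{hier} and~\eqref{top}.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We first vary $L$. Integrating by
parts in $s$ and using Eq.~\eqref{Lambda},
\begin{equation}
\delta L_{\rm top}=\Lambda(\delta\F,\F)+\int_0^1ds\,\la\dot\F_s,\delta\F_s\ra\,.
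\end{equation}
By Eq.~\eqref{MC}, $\dot\F_s=\nabla_s\A$ and $\delta\F_s=\nabla_s\epsilon_s$,
so the integrand is the exact form $d\la\A,\nabla_s\epsilon_s\ra$. Hence
\begin{equation}\label{dLr}
\begin{aligned}
\delta\left[\Lambda(\beta,\F)+L_{\rm top}\right]
&\simeq\Lambda(\delta\cH,\F)+\Lambda(\beta,\delta\F)\\
&=\Lambda(\delta\cH,\cH)-\la\delta\F,\beta\ra-\Lambda(\delta\beta,\beta)\,.
\end{aligned}
\end{equation}
The last term vanishes unless $a$ is varied, because $v\wedge v=0$. Adding
Eq.~\eqref{dLkin}, we find
\begin{equation}\label{dL}
\begin{aligned}
\delta L\simeq{}&\delta e^b\wedge\mathbf E_b+\delta\phi^x\mathbf E_x
+\la\delta\cH_{(0)},\Delta\ra+\tfrac12\la\delta\cH_\n,(1-\cS)\cH_\n\ra\\
&-\la\delta\F,\beta\ra-\Lambda(\delta\beta,\beta)
-\tfrac14\delta\left(\M^{AB}\Delta_A\wedge\star\Delta_B\right).
\end{aligned}
\end{equation}
When $\beta=0$ and the two duality relations in Eqs.~\eqref{hier} hold, only
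the first two terms survive. This proves statements 1 and 2.

\subsection{Symmetries}

Let $u$ be a $\mathfrak D$-valued parameter of degree 0 such that
$Qu=v\wedge w$ for some $w$, and set $\xi=-u_{(0)}$. We keep $e^b$ and $a$
fixed and transform the other fields by
\begin{equation}\label{sym}
\epsilon=e^{-\ad\A}u+\xi\,,\qquad\delta\phi^x=-\xi^Ak_A{}^x\,,\qquad
\delta\rho=-e^{-\ad\A}w+[\rho,\xi]\,,
\end{equation}
discarding the level $d-1$ in $\delta\rho$. Then
\begin{equation}
\delta\F=v\wedge e^{-\ad\A}w+d\xi+[\F,\xi]\,,\qquad
\delta\cH=d\xi+[\cH,\xi]\,.
\end{equation}
Thus $\phi$ and $\cH$ undergo the transformation \eqref{local} with
$\xi\in\g_\Theta$, and the first and last terms of $L$ are invariant. The two
non-vanishing terms on the right of Eq.~\eqref{dLr} are
\begin{equation}
\begin{aligned}
\Lambda(\delta\cH,\cH)&\simeq-\la\xi,d\cH+\tfrac12[\cH,\cH]\ra
=-\la\xi,d\beta+[\F,\beta]\ra\,,\\
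\la\delta\F,\beta\ra&=\la d\xi+[\F,\xi],\beta\ra
\simeq-\la\xi,d\beta+[\F,\beta]\ra\,.
\end{aligned}
\end{equation}
In the first line we used the Bianchi identity, $\la\xi,\partial\F\ra=0$ and
$[\beta,\beta]=0$. The two terms cancel, so $\delta L\simeq0$.

The finite form of these transformations has a parameter $U$ that satisfies
$v\wedge U^{-1}QU=0$. It is the product of the exponential of an element of
positive levels and of a function $\gamma$ with values in $\mathrm G_\Theta$.
It acts by
\begin{equation}\label{finite}
e^{\A'}=Ue^{\A}\gamma^{-1}\,,\qquad\phi'=\gamma\phi\,,\qquad
\beta'=\gamma\left(\beta-e^{-\ad\A}\,U^{-1}QU\right)\gamma^{-1}\,.
\end{equation}

The parameters with $Qu=0$ give the gauge transformations of the hierarchy and
the rigid group $\mathrm G_\Theta$. They are the ones that preserve $\beta=0$.
The parameters $u=v\wedge\chi$ give the shifts typical of PST actions. Finally,
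$u=u(a)\in\g_\Theta$ gives \textit{semi-local} transformations. These contain
arbitrary functions of $a$, and we treat them as redundancies, as is done for
the PST chiral scalar. Their global status depends on the topology and on the
boundary conditions \cite{Bandos}.

\subsection{The equations of motion}

We now prove statement 3, reading off the equations from Eq.~\eqref{dL}.

\textit{The auxiliary forms.} The equations of $\lambda$ and $\sigma$ are again
Eqs.~\eqref{auxeq}, so we can set $\Delta=0$ as before. The equation of
$\rho_\n$ is $v\wedge Y=0$, where $Y=(1-\cS)\cH_\n$. Since $\cS Y=-Y$, we also
have $v\wedge\star Y=0$, and Eq.~\eqref{lemma} gives $Y=0$. Thus
\begin{equation}\label{dualH}
\cH_\n=\cS\cH_\n\,,\qquad\cH_{(d-2)}=J\,.
\end{equation}
The equations of the Vielbein and of the scalars now reduce to $\mathbf E_b=0$
and $\mathbf E_x=0$.

\textit{The potentials.} Their equation says that $\la\nabla\epsilon,\beta\ra$
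integrates to zero for every compactly supported $\epsilon$. For $\epsilon$ of
level $d-1$ this reads $\la\partial\epsilon,v\lambda\ra=0$, so
$\lambda\in\g_\Theta$. Then $\beta$ is $\mathfrak D$-valued and we can
integrate by parts. The remaining components of $\epsilon$ give
\begin{equation}
(\nabla\beta)_{(k)}=0\,,\qquad 0\leq k\leq d-3\,.
\end{equation}

\textit{The component of level $d-2$.} By the Bianchi identity and
$[\beta,\beta]=0$,
\begin{equation}
\nabla\beta=Q\cH+\tfrac12[\cH,\cH]\,.
\end{equation}
For $\xi\in\g_\Theta$, Eqs.~\eqref{Noether} and~\eqref{dualH} then give
$\la\xi,\nabla\beta\ra=\xi^A(k_A{}^x\mathbf E_x+W_A)=0$. Hence the $d$-form
$(\nabla\beta)_{(d-2)}$ takes values in $\partial\G_{d-1}$. Every $d$-form is
divisible by $v$, so we can cancel it by adding to $\beta$ a term
$v\wedge\rho_{(d-1)}$ of level $d-1$. Such a term does not occur in $L$. The
component $(\nabla\beta)_{(d-1)}$ is a $(d+1)$-form and vanishes. We conclude
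that
\begin{equation}\label{flat}
\nabla\beta=0\,.
\end{equation}

\textit{The scalar $a$.} Only one term of Eq.~\eqref{dL} is left, namely
\begin{equation}
-\Lambda(\delta\beta,\beta)=-\tfrac12\,d\delta a\wedge v\wedge\la\rho,\rho\ra
\simeq\delta a\,\la\nabla\beta,\rho\ra\,.
\end{equation}
It vanishes by Eq.~\eqref{flat}. The equation of $a$ is therefore a consequence
of the others.

\textit{Removal of $\beta$.} Take coordinates $(a,y)$ on a box around the given
point and split $Q=v\,\partial/\partial a+Q_y$. Write
$e^{\ad\A}\beta=v\wedge b$, where $b$ does not contain $da$.
Equation~\eqref{flat} says that $Q(v\wedge b)=0$, that is, $Q_yb=0$. At each
$y$, solve
\begin{equation}\label{ODE}
\frac{\partial U}{\partial a}=Ub\,,\qquad U|_{a=a_0}=1\,.
\end{equation}
This is an ordinary differential equation in a finite-dimensional Lie group.
The quantity $Z=U^{-1}Q_yU$ vanishes at $a_0$ and satisfies
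\begin{equation}
\frac{\partial Z}{\partial a}=Q_yb+[Z,b]=[Z,b]\,.
\end{equation}
Hence $Z=0$ and $U^{-1}QU=v\wedge b$. Replacing $b$ by $sb$, with
$0\leq s\leq1$, connects $U$ to the identity through allowed parameters. Thus
$U$ is a symmetry, and Eq.~\eqref{finite} gives $\beta'=0$.

The new fields $(\phi',\F')$ differ from $(\phi,\cH)$ only by the local
$\mathrm G_\Theta$ transformation $\gamma$. Equations~\eqref{dualH},
$\mathbf E_b=0$ and $\mathbf E_x=0$ are covariant under it. The new fields
therefore satisfy Eqs.~\eqref{hier}, and hence Eq.~\eqref{top}. This completes
the proof. \hfill$\square$

\section{Ungauged and gauged theories}
\label{sec-examples}

To apply the theorem it is enough to know $\n$ and the action of $\g$ on it.
Suppose that $\n$ is a graded Lie superalgebra with an invariant non-degenerate
pairing of levels $k$ and $d-2-k$, and that $\g$ acts by derivations which
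preserve the pairing. Add $\G_{d-2}=\g^*$, and define the brackets of total
level $d-2$ by
\begin{equation}\label{double}
\la t_A,[y,z]\ra=\la[t_A,y],z\ra\,.
\end{equation}
This is the graded form of the double extension of Ref.~\cite{MR}. The Jacobi
identities that involve $\g$ express the equivariance of the brackets. The one
for $y,z,w\in\n$ of total level $d-2$, paired with $t_A$, expresses the
$\g$-invariance of $\la[y,z],w\ra$. Thus (H1) holds.

For an ungauged theory we take $\G_{d-1}=0$. For a gauged one, we let
$\G_{d-1}$ be spanned by the formal brackets of total level $d-1$ of elements
of positive level, subject only to graded antisymmetry and to the Jacobi
identity.

\subsection{Ungauged theories with any target space}

For a multiplet $\mathsf W$ of $(p+1)$-forms without Chern--Simons terms, with
$0\leq p\leq d-4$, $\n$ is Abelian. It consists of $\mathsf W$ at level $p+1$
and $\mathsf W^*$ at level $d-p-3$. When $d=2(p+2)$ these form a single space,
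which is symplectic for even $p$ and orthogonal for odd $p$. In both cases
\begin{equation}
\F_\n=d\A_\n\,,\qquad G_At^A=dA_{d-2}-\tfrac12[\A_\n,d\A_\n]\,,\qquad
L_{\rm top}=0\,.
\end{equation}
For a symmetric target and the matrix \eqref{Mbal}, $L|_{\rho=0}$ is, in our
conventions, the pseudoaction of Section~4 of Ref.~\cite{FGGOZ}. The theorem
turns it into a proper action and extends it to every target space. In $d=4$
this includes the ungauged $\mathcal N=1,2$ theories, with G the group of
isometries that preserve $V$ and act on the vectors by symplectic rotations.

A 5-dimensional Chern--Simons term with a symmetric, G-invariant tensor
$c_{IJK}$ is described by odd generators $t_I$ of level 1 and their duals $t^I$
of level 2, with $[t_I,t_J]=c_{IJK}t^K$.

\subsection{Scalars without isometries}

Let $g$ and $V$ be arbitrary, and let $\phi^A$ be the coordinates of a patch of
$M$. Take $\n=0$, and let $\g$ be the algebra of translations,
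$k_A=\partial/\partial\phi^A$. Let $\G_{d-1}$ have a basis $s^0,s^A$, with
\begin{equation}
[t_A,s^B]=\delta_A^Bs^0\,,\qquad\Theta(s^0)=1\,,\qquad\Theta(s^A)=0\,,
\end{equation}
all other brackets being zero. Then $\partial s^A=-t^A$, the quadratic
constraint holds, and $\g_\Theta=0$. Hence (H3) imposes no condition on $g$ or
$V$, and $\M^{AB}=g^{AB}$ is admissible and balanced.

Write $A_{d-1}=(-1)^dP_As^A$. The Lagrangian is Eq.~\eqref{Lsigma} with the
term $-V\star1$ added and with $G_A=dC_A+P_A$. Besides the original equations,
it implies
\begin{equation}
dC_A+P_A=g_{AB}\star d\phi^B\,,\qquad
dP_A=\tfrac12\partial_Ag_{BC}\,d\phi^B\wedge\star d\phi^C+\partial_AV\star1\,.
\end{equation}
The $C_A$ are now St\"uckelberg fields for the $(d-1)$-forms $P_A$, as in the
duality between a massive scalar and a massive $(d-1)$-form.

\subsection{Gauged theories in $d=4$}

Here $\n=\G_1$ has odd generators $t_M$, with $\la t_M,t_N\ra=\Omega_{MN}$
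symplectic and $[t_A,t_N]=T_A{}^M{}_Nt_M$. Equation~\eqref{double} gives
\begin{equation}
[t_M,t_N]=T_{AMN}t^A\,,\qquad T_{AMN}\equiv T_A{}^P{}_M\Omega_{PN}\,.
\end{equation}
The level 3 is spanned by the $[t_M,t^A]$, subject to
$T_{A(MN}[t_{P)},t^A]=0$. Set $\vartheta_M{}^A=\Theta([t_M,t^A])$. Then
$\partial t_M=\vartheta_M{}^At_A$ and $\partial t^A=Z^{MA}t_M$, where
$Z^{NA}\Omega_{NM}=-\vartheta_M{}^A$.

The relation at level 3, and the quadratic constraint for levels $(2,2)$ and
$(1,3)$, become
\begin{equation}
T_{A(MN}\vartheta_{P)}{}^A=0\,,\qquad
\Omega^{MN}\vartheta_M{}^A\vartheta_N{}^B=0\,,\qquad
\vartheta_M{}^A\,(t_A\cdot\vartheta)=0\,.
\end{equation}
These are the representation, locality and closure constraints of
Ref.~\cite{dWST}. Thus (H2) holds for every gauging of that reference, electric
or magnetic. We take $\cS=\Omega^{-1}\mathcal M\star$, where
$\mathcal M_{MN}(\phi)$ is the positive, symmetric, symplectic kinetic matrix.

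Write $A_1=A^Mt_M$, and define $f=dA_1+\partial A_2$ and $q=[A_1,\omega]$,
where $\omega=\partial A_1=-A^M\vartheta_M{}^At_A$. The field strengths are
\begin{equation}
\begin{aligned}
\F_{(1)}&=F^Mt_M=f-\tfrac12q\,,\\
\F_{(2)}&=G_At^A=dA_2+\partial A_3-\tfrac12[A_1,f]-\tfrac12[A_2,\omega]
+\tfrac16[A_1,q]\,.
\end{aligned}
\end{equation}
Invariance of the pairing gives $\la\omega,[A_1,f]\ra=\la f,q\ra$ and
$\la\omega,[A_1,q]\ra=0$. Moreover $\la\omega,\partial A_3\ra=0$, and
$\la\omega,[A_2,\omega]\ra$ and $\la\partial A_2,q\ra$ both equal
$-\la A_2,[\omega,\omega]\ra$. The integral \eqref{Ltop} then yields
\begin{equation}
L_{\rm top}\simeq\tfrac12\la A_2,d\omega+\tfrac12[\omega,\omega]\ra
-\tfrac1{12}\la dA_1,q\ra\,.
\end{equation}
With $\rho_{(1)}=\rho^Mt_M$, $\hat F^M=F^M+v\wedge\rho^M$ and
$\D\phi^x=d\phi^x+(\omega+v\lambda)^Ak_A{}^x$, the Lagrangian is
\begin{equation}
\begin{aligned}
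L={}&(R-V)\star1-\tfrac12g_{xy}\D\phi^x\wedge\star\D\phi^y
-\tfrac14\mathcal M_{MN}\hat F^M\wedge\star\hat F^N
-\tfrac14\M^{AB}\Delta_A\wedge\star\Delta_B\\
&+v\wedge\left(\lambda^AG_A+\tfrac12\Omega_{MN}\rho^M\wedge F^N\right)
+L_{\rm top}\,.
\end{aligned}
\end{equation}
By the theorem, it yields the Einstein and scalar equations together with
\begin{equation}
\Omega_{MN}F^N=\mathcal M_{MN}\star F^N\,,\qquad G_A=J_A\,,
\end{equation}
for all values of $M$ and $A$. The Bianchi identity $\D F^M=Z^{MA}G_A$ then
gives the Maxwell equations with their sources. This is the duality hierarchy
of Ref.~\cite{BHHHO} for the vectors and scalars, with no contraction with
$\vartheta$. It covers the bosonic sectors of the gauged 4-dimensional
supergravities of this type, from $\mathcal N=1$ to $\mathcal N=8$.

\section{$\mathcal N=2B,d=10$ supergravity}
\label{sec-2B}

Here $\g=\mathfrak{sl}(2,\mathbb R)$, $\Theta=0$ and $V=0$. The algebra $\n$
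has generators $\tau^i$, $\tau$ and $\tilde\tau_i$, of levels 2, 4 and 6, with
\begin{equation}
\begin{gathered}
[\tau^i,\tau^j]=\varepsilon^{ij}\tau\,,\qquad
[\tau^j,\tau]=\varepsilon^{ij}\tilde\tau_i\,,\qquad
[t_A,\tau^i]=-T_A{}^i{}_j\tau^j\,,\\
\la\tau,\tau\ra=1\,,\qquad\la\tau^i,\tilde\tau_j\ra=\delta^i_j\,.
\end{gathered}
\end{equation}
The pairing is invariant, and Eq.~\eqref{double} gives
$[\tau^i,\tilde\tau_j]=-T_A{}^i{}_jt^A$. This is the algebra used in
Ref.~\cite{JR}. We parametrize
$e^{\A}=e^{C_At^A}e^{B^i\tilde\tau_i}e^{D\tau}e^{B_i\tau^i}$. With
$X\equiv\varepsilon^{kl}B_k\wedge dB_l$, the field strengths are
\begin{equation}
\begin{gathered}
H_i=dB_i\,,\qquad F=dD-\tfrac12X\,,\qquad
H^i=dB^i-\varepsilon^{ij}B_j\wedge\left(dD-\tfrac16X\right),\\
G_A=dC_A+T_A{}^i{}_jB_i\wedge\left[dB^j
-\tfrac12\varepsilon^{jk}B_k\wedge\left(dD-\tfrac1{12}X\right)\right].
\end{gathered}
\end{equation}
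They coincide with those of Ref.~\cite{FGGOZ}, whose 8-forms are
$C_A+\frac12T_A{}^i{}_jB_i\wedge B^j$.

For $\Theta=0$, integration by parts gives
$L_{\rm top}\simeq-\frac14\int_0^1ds\,\la\A,[\F_s,\F_s]\ra$. Here the integrand
is $s^2(D\wedge dX+2X\wedge dD)\simeq3s^2D\wedge dX$, so
$L_{\rm top}\simeq-\frac14D\wedge dX$.

Let $\mathcal M^{ij}$ be the usual scalar matrix, with inverse
$\mathcal M_{ij}$, and let $\M$ be given by Eq.~\eqref{Mbal}, so that $\Pi=g$.
A hat denotes the addition of the corresponding term $v\wedge\rho$, and
$\D\phi^x=d\phi^x+v\lambda^Ak_A{}^x$. Equation~\eqref{L} becomes
\begin{equation}
\begin{aligned}
L\simeq{}&R\star1-\tfrac14g_{xy}\D\phi^x\wedge\star\D\phi^y
-\tfrac14\mathcal M^{ij}\hat H_i\wedge\star\hat H_j
-\tfrac14\hat F\wedge\star\hat F
-\tfrac14\mathcal M_{ij}\hat H^i\wedge\star\hat H^j\\
&-\tfrac14\M^{AB}\hat G_A\wedge\star\hat G_B
-\tfrac12\M^{AB}k_{Ax}\D\phi^x\wedge\hat G_B
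-\tfrac14\varepsilon^{ij}D\wedge H_i\wedge H_j\\
&+v\wedge\left[\lambda^AG_A+\tfrac12\left(\rho_i\wedge H^i+\rho_{(4)}\wedge F
+\rho^i\wedge H_i\right)\right].
\end{aligned}
\end{equation}
At $\rho=0$ this is, in our conventions, the pseudoaction of
Ref.~\cite{FGGOZ}. With the auxiliary fields it implies
$H^i=\mathcal M^{ij}\star H_j$, $F=\star F$ and the three relations $G_A=J_A$.
A proper action for these fields already exists \cite{DLT}. Unlike that one,
the present action is polynomial in the auxiliary fields. It extends the
SL$(2,\mathbb R)$-invariant action of Ref.~\cite{MV} to the duals of the
scalars.

\section{Conclusions}
\label{sec-conclusions}

The restriction to symmetric spaces in Ref.~\cite{FGGOZ} can be dropped, and
the duality relations need not be imposed by hand. The Lagrangian \eqref{L}
derives them for any target space and for any hierarchy and gauging that
satisfy (H1)--(H3). Constant orbit dimension is needed only if one insists on
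equal weights in the kinetic terms.

Our results leave some questions open:
\begin{enumerate}
\item The equivalence that we have proved is classical and local. It requires
$da$ to be non-null and counts the semi-local transformations as redundancies.
Global issues and quantization need a separate study.
\item We have not included fermions. The supersymmetric action of
Ref.~\cite{DLT} suggests that this should be possible.
\item The embedding tensor has been kept constant. For this reason only the
$(d-1)$-forms that enter $G_A$ occur in the action, and the $d$-forms,
including the 10-forms of the type~IIB theory, do not occur.
\end{enumerate}

\end{document}
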